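\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Positive definiteness of Riesz--Coxeter products]{The range of positive
definiteness of Riesz--Coxeter products and the sharp Khinchin inequality
on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of parameters for which the Riesz--Coxeter product is positive definite
is determined, for every Coxeter group, up to dilation by an absolute constant.
When all parameters are equal, the exact range is found for all but finitely many
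irreducible Coxeter groups. Colour-radial positive definite functions on the
infinite permutation group are classified, and the operator Khinchin inequality
for Coxeter generators is proved with the optimal constant.
\end{abstract}

\maketitle

\section*{Introduction}

The study of positive definite functions built from a length goes back to
Haagerup's work on free groups \cite{Haa}. For the word length on a Coxeter group,
Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS} showed that $q^{|w|}$ is positive
definite on the whole range $-1\le q\le1$.

Bo\.zejko and Speicher \cite{BS94,BS96} considered a second length, $\|w\|=\#S_w$,
where $S_w$ is the set of generators occurring in a reduced word for $w$. They
proved that $q^{\|w\|}$ is positive definite for $0\le q\le1$.

Bo\.zejko, Gal and M{\l}otkowski \cite[Thm.~6.2]{BGM} then showed that the
\emph{Riesz--Coxeter product} $R_\bq(w)=\prod_{s\in S_w}q_s$ is positive definite
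provided that
\[
-1/(d_s-1)\le q_s\le1,\qquad d_s=[W:W_{S\sm s}],\tag{$*$}
\]
for all $s\in S$. They settled the dihedral groups and asked for the true range of
$q^{\|w\|}$ in general. We know of no later improvement of $(*)$. It allows no
negative parameter on an infinite irreducible group, and on $\Sym_n$ it allows
$q^{\|w\|}$ with negative $q$ only when $|q|$ is exponentially small in $n$.

Our main result is a condition which is both necessary and sufficient, up to an
absolute constant. Write $q_T=\prod_{s\in T}q_s$ and put
\[
\kappa(\bq)=\sup_{\substack{T\subset S\text{ finite}\\ q_T<0}}\ \
\min_{\varnothing\ne U\subset T}\Bigl(|q_U|\,[W_T:W_{T\sm U}]\Bigr)^{1/\#U},
\]
with $\sup\varnothing=0$. Note that $\kappa(\theta\bq)=\theta\kappa(\bq)$ for
$\theta>0$. For every Coxeter system and every $\bq\in[-1,1]^S$ we prove that
\[
\kappa(\bq)\le\tfrac1{26}\ \Longrightarrow\ R_\bq\text{ is positive definite}
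\ \Longrightarrow\ \kappa(\bq)\le108 .
\]

For equal parameters we obtain exact answers. The function $q^{\|w\|}$ is positive
definite for $q$ in an interval $[-\rho(W),1]$. For an infinite irreducible group,
$\rho(W)>0$ precisely when $W$ is affine or compact hyperbolic of even rank. For
finite irreducible groups of large rank, and affine groups of large even rank,
$\rho(W)$ is the least positive root of an explicit polynomial. In particular
$\rho(\Sym_n)\sim e/n$.

The material is arranged as follows.

Section 1 collects facts about Coxeter groups, and Section 2 contains two lemmas on
positivity.

In Section 3 we prove the main result, and in Section 4 we compute $\rho(W)$.

In Section 5 we describe the colour-radial positive definite functions on
$\Sym_\infty$, which solves \cite[Problem~6.5]{BGM}.

Section 6 returns to the principal application of $(*)$, the operator Khinchin
inequality \cite[Thm.~8.2]{BGM}. We remove the factor $2$ from its constant, and
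the resulting bound is optimal for every $p\ge2$.

\section{Coxeter groups}

Our references are \cite{Bou,Hum}. Let $(W,S)$ be a Coxeter system. Its
\emph{rank} is $\#S$. The subgroup generated by $T\subset S$ is denoted $W_T$, so
that $w\in W_T$ if and only if $S_w\subset T$. We write $T\sm s$ for $T\sm\{s\}$,
and call $T$ \emph{spherical} if $W_T$ is finite. Since $W_A\cap W_B=W_{A\cap B}$,
counting the elements of $W_AW_B$ gives
\begin{equation}\label{super}
\#W_A\cdot\#W_B\le\#W_{A\cup B}\cdot\#W_{A\cap B}
\qquad\text{if $A\cup B$ is spherical.}
\end{equation}

Two generators are adjacent in the \emph{Coxeter graph} if they do not commute.
Connectedness refers to this graph unless another one is named. The group $W_T$ is
the direct product of the groups generated by the components of $T$, and $W$ is
\emph{irreducible} if $S$ is connected. In any graph, $\partial K$ denotes the set
of vertices outside $K$ which are adjacent to $K$.

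We use three known facts.
\begin{itemize}
\item[(F1)] A connected spherical set spans a tree with at most three leaves. If it
has more than eight elements, it is of type $A$, $B$ or $D$.
\item[(F2)] The infinite groups of finite rank in which every proper subset of $S$
is spherical are the irreducible affine groups and the compact hyperbolic groups.
Exactly nine compact hyperbolic groups have even rank \cite[Ch.~6]{Hum}.
\item[(F3)] If $W$ is infinite and irreducible of finite rank, then
$[W:W_T]=\infty$ for every $T\ne S$ \cite[Prop.~4.2]{Deo}.
\end{itemize}
Affine groups are always assumed irreducible.

\section{Positive definite functions and positive operators}

Let $\one_T$ be the indicator function of $W_T$. It is positive definite. For
spherical $T$ let $P_T=(\#W_T)^{-1}\sum_{w\in W_T}w$. This is an orthogonal
projection on $\ell^2W$, and it decreases as $T$ grows. A finitely supported
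function $\psi$ is positive definite if and only if $\sum_w\psi(w)w\ge0$ on
$\ell^2W$.

If $S$ is finite and all $q_s<1$, then
\begin{equation}\label{expand}
R_\bq=\prod_{s\in S}\bigl(q_s+(1-q_s)\one_{S\sm s}\bigr)
=\prod_{s\in S}(1-q_s)\sum_{T\subset S}x_T\one_T,
\qquad x_s=\frac{q_s}{1-q_s},
\end{equation}
where $x_T=\prod_{s\in T}x_s$. Taking limits, we recover the fact that $R_\theta$ is
positive definite for all $\theta\in[0,1]^S$. By Schur's theorem on pointwise
products, positive definiteness of $R_\bq$ is therefore preserved by
\emph{shrinking}, that is, by replacing each $q_s$ with $\theta_sq_s$.

\begin{lemma}\label{L:sign}
If $R_\bq$ is positive definite and $T$ is finite, connected and not spherical,
then $q_T\ge0$.
\end{lemma}

\begin{proof}
No group is a finite union of cosets of subgroups of infinite index \cite{Neu}. By
(F3) we can thus choose $w_1,w_2,\ldots\in W_T$ with $w_j\notin w_iW_{T\sm s}$ for
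all $i<j$ and $s\in T$. Then
$0\le\sum_{i,j\le m}R_\bq(w_i^{-1}w_j)=m+m(m-1)q_T$ for every $m$.
\end{proof}

For scalars, the next lemma is the Gruber--Kunz criterion for polymer gases
\cite{GK} together with a lower bound of Shearer's type (see \cite{SS}). We adapt
to operators the inductive proof which originates with Dobrushin (see
\cite{BFP,SS}).

\begin{lemma}\label{L:gas}
Let $V$ be the vertex set of a finite graph. For $K\subset V$ let $h_K$ be a bounded
self-adjoint operator and let $b_K\ge\|h_K\|$. Assume that $h_\varnothing=1$,
$b_\varnothing=1$, and that $h_{K\cup L}=h_Kh_L$, $b_{K\cup L}=b_Kb_L$ whenever $K$
and $L$ are disjoint and not adjacent. Assume also that for some $\alpha>1$ and
every $v\in V$
\begin{equation}\label{gas}
\sum_{K\ni v,\ K\ \mathrm{connected}}b_K\,\alpha^{\#K+\#\partial K-1}\le1-1/\alpha .
\end{equation}
Then, with $c(K)$ the number of components of $K$,
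\[
\sum_{K\subset V}h_K\ \ge\ \sum_{K\subset V}(-1)^{c(K)}b_K\ >\ 0 .
\]
\end{lemma}

\begin{proof}
Put $Z_U=\sum_{K\subset U}h_K$ and $\zeta_U=\sum_{K\subset U}(-1)^{c(K)}b_K$. We
show by induction on $\#U$ that $\zeta_U>0$, that $Z_U$ is invertible, and that
\begin{equation}\label{ratio}
\|Z_{U\sm v}Z_U^{-1}\|\le\zeta_{U\sm v}/\zeta_U\le\alpha\qquad(v\in U).
\end{equation}
Sorting the subsets of $U$ by the component of $v$, we get $Z_U=(1+E)Z_{U\sm v}$
and $\zeta_U=(1-\eta)\zeta_{U\sm v}$, where
\[
E=\sum_Kh_KZ_{U\sm(K\cup\partial K)}Z_{U\sm v}^{-1},\qquad
\eta=\sum_Kb_K\,\zeta_{U\sm(K\cup\partial K)}/\zeta_{U\sm v},
\]
and $K$ runs over the connected sets with $v\in K\subset U$. Each quotient here is a
telescoping product of at most $\#K+\#\partial K-1$ quotients covered by the
inductive hypothesis. Hence $\|E\|\le\eta\le1-1/\alpha$ and
$\|(1+E)^{-1}\|\le(1-\eta)^{-1}\le\alpha$. This completes the induction.

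Telescoping \eqref{ratio} gives $\|Z_V^{-1}\|\le1/\zeta_V$. The argument also applies
to the operators $\theta^{\#K}h_K$ with $0\le\theta\le1$. So $Z_V$ is joined to $1$
by a norm continuous path of invertible self-adjoint operators. It is therefore
positive, and $Z_V\ge\zeta_V$.
\end{proof}

\section{The range of positive definiteness}

\begin{theorem}\label{T:main}
Let $(W,S)$ be any Coxeter system and let $\bq\in[-1,1]^S$.
\begin{itemize}
\item[(a)] If $\kappa(\bq)\le1/26$, then $R_\bq$ is positive definite.
\item[(b)] If $R_\bq$ is positive definite, then $\kappa(\bq)\le108$.
\end{itemize}
\end{theorem}

\subsection*{The sufficient condition}
We shall split \eqref{expand} into blocks, each dominated by a single positive term.

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Positive definiteness is tested on finite sets. It is preserved by extension by zero
from a subgroup, by direct products, and by pointwise limits. We may therefore assume
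that $S$ is finite and connected and that $0<|q_s|<1$ for all $s$. We may also assume
that $N=\{s:q_s<0\}$ is not empty.

\emph{Step 1: nonspherical sets.} Suppose that $W$ is infinite. If $J$ is connected
and not spherical, then $q_J>0$, for otherwise $\kappa(\bq)=\infty$ by (F3). Enlarge
$J$ to $S$ by adding one neighbour at a time. The product stays positive at each
stage, so $N\subset J$ and $\#N$ is even. Consequently $x_T>0$ for every nonspherical
$T$, and $S\sm s$ is spherical for every $s\in N$. Whether $W$ is finite or not, by
\eqref{expand} it now suffices to prove
\begin{equation}\label{goal}
\sum_{T\text{ spherical}}x_T\,\#W_T\,P_T\ge0 .
\end{equation}

We also note that
\begin{equation}\label{six}
\#\partial C\le6\qquad\text{for every connected }C\subset S.
\end{equation}
To see this, attach the elements of $\partial C$ as leaves to a spanning tree of $C$.
If the resulting tree has a spherical vertex set, it has at most three leaves by (F1).
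Otherwise it contains two elements of $N$. Deleting an edge between them gives two
trees with spherical vertex sets, each with at most three leaves.

\emph{Step 2: the blocks.} For spherical $T$ put $m(T)=25^{\#T}|x_T|\,\#W_T$. By
\eqref{super}, the subsets of $T$ which maximise $m$ are closed under intersection.
Let $T^*$ be the smallest one. Fix a set $H$ of the form $T^*$. Then $H^*=H$, that is,
\[
|x_U|\,[W_H:W_{H\sm U}]>25^{-\#U}\qquad(\varnothing\ne U\subset H).
\]
If $q_s\le1/26$, then $|q_s|\ge\frac{25}{26}|x_s|$. So the inequality
$|q_U|\,[W_H:W_{H\sm U}]>26^{-\#U}$ holds for nonempty $U\subset H$ consisting of such
$s$. Adding to $U$ an element with $q_s>1/26$ multiplies its left side by more than
$1/26$. Thus it holds for all nonempty $U\subset H$, and $\kappa(\bq)\le1/26$ forces
$x_H>0$.

For $K\subset V=S\sm H$ define an operator on the range of $P_H$ by
\[
h_K=x_K\,[W_{H\cup K}:W_H]\,P_{H\cup K}
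\]
if $H\cup K$ is spherical and $(H\cup K)^*=H$, and by $h_K=0$ otherwise. The terms of
\eqref{goal} with $T^*=H$ add up to $x_H\,\#W_H\sum_Kh_KP_H$. It remains to show that
$\sum_Kh_K\ge0$.

\emph{Step 3: positivity of a block.} We have $h_\varnothing=1$. If $h_K\ne0$, then
$m(H\cup K)\le m(H)$, so $\|h_K\|\le b_K:=25^{-\#K}$.

Define a graph $G_H$ on $V$ by joining two vertices if the Coxeter graph contains a
path between them whose interior vertices, if any, lie in $H$. Let $K,L\subset V$ be
disjoint and not adjacent in $G_H$. Then $H$ splits as $H_1\sqcup H_2$ so that
$H_1\cup K$ commutes with $H_2\cup L$. For disjoint commuting sets $A$ and $B$, the
union is spherical if and only if both are, and in that case
\[
\#W_{A\cup B}=\#W_A\,\#W_B,\qquad P_{A\cup B}=P_AP_B,\qquad(A\cup B)^*=A^*\cup B^*.
\]
In particular $H_i^*=H_i$, and it follows that $h_{K\cup L}=h_Kh_L$.

Let $K$ be connected in $G_H$. Applying \eqref{six} to the union of $K$ and the
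components of $H$ adjacent to it, we see that $K$ has at most six outside neighbours in
$G_H$. Hence a given vertex lies in at most $6^{k-1}$ connected sets of size $k$. For
$\alpha=7/6$ the sum in \eqref{gas} is thus at most
\[
\sum_{k\ge1}6^{k-1}25^{-k}\alpha^{k+5}=\frac{(7/6)^6}{18}<\frac17 ,
\]
and Lemma \ref{L:gas} applies.
\end{proof}

\subsection*{The necessary condition}
We use Edmonds' theorem on submodular functions \cite{Edm}. Let $S$ be finite, and let
$f$ be a real function on its subsets with $f(\varnothing)=0$ and
$f(A\cup B)+f(A\cap B)\le f(A)+f(B)$. Suppose that $\sum_{s\in U}c_s\le f(U)$ for all
$U\subset S$. The theorem says that $(c_s)$ is bounded above, coordinatewise, by a
convex combination of the vectors
\[
\bigl(f(\{t:t\succeq s\})-f(\{t:t\succ s\})\bigr)_{s\in S},
\]
where $\prec$ runs over the linear orders on $S$.

\begin{lemma}\label{L:base}
Let $W$ be finite and irreducible, and let $\gamma_s>0$ satisfy
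$\gamma_U[W:W_{S\sm U}]\ge1$ for all $U\subset S$. Then there are
$0<\beta_s\le\gamma_s$ such that
\begin{equation}\label{base}
\beta_S\,\#W=1\qquad\text{and}\qquad
\sum_{T\subset S}54^{-\#(S\sm T)}\beta_T\,\#W_T\le\tfrac32 .
\end{equation}
\end{lemma}

\begin{proof}
Given a linear order on $S$ and $s\in A\subset S$, put
\[
i_s(A)=[W_{\{t\in A:\,t\preceq s\}}:W_{\{t\in A:\,t\prec s\}}].
\]
Then $\prod_{s\in A}i_s(A)=\#W_A$, and $i_s(A)$ is nondecreasing in $A$ by
\eqref{super}. Again by \eqref{super}, Edmonds' theorem applies to
$f(U)=\log[W:W_{S\sm U}]$ and $c_s=-\log\gamma_s$. The conditions \eqref{base} define
a convex set of vectors $(\log\beta_s)$. So it suffices to verify them for
$\beta_s=1/i_s(S)$, for each fixed order. The first one is clear.

For $T\subset A\subset S$ put
\[
\omega_A(T)=\frac{\#W_T}{\prod_{s\in T}i_s(A)}=\prod_{s\in T}\frac{i_s(T)}{i_s(A)}\le1,
\qquad F(A)=\sum_{T\subset A}54^{-\#(A\sm T)}\omega_A(T).
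\]
We must show that $F(S)\le3/2$. We first claim that for connected $A$
\begin{equation}\label{eight}
\sum_{u\in A}\omega_u\le8,\qquad\text{where }\omega_u=\omega_A(A\sm u).
\end{equation}
By (F1) we may assume that $W_A$ has type $A_n$, $B_n$ or $D_n$ with $n>8$. For $u\ne v$,
\[
\omega_u\omega_v=\omega_A(A\sm\{u,v\})\,
\frac{\#W_{A\sm u}\,\#W_{A\sm v}}{\#W_A\,\#W_{A\sm\{u,v\}}}
\le\frac{[W_{A\sm v}:W_{A\sm\{u,v\}}]}{[W_A:W_{A\sm u}]} .
\]
Number the vertices $1,\dots,n$ along the graph, ending at the double bond or the fork
if there is one. In type $A_n$, for $u<v\le(n+1)/2$, the last quotient equals
$\binom vu/\binom{n+1}u\le2^{-u}$. In types $B_n$ and $D_n$, for $u<v\le n-2$, it equals
$\binom vu/\bigl(2^u\binom nu\bigr)\le2^{-u}$.

Among any $j\ge2$ indices in such a range there are $u<v$ with $u\ge j-1$. So the $j$-th
largest $\omega_u$ in the range is at most $2^{-(j-1)/2}$, and the sum over the range is
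less than $4$. In type $A_n$ two ranges, one from each end, cover the graph. In the other
types one range and two vertices do. This proves \eqref{eight}.

Now let $T\subsetneq A$, and let $u$ be the $\prec$-largest element of $A\sm T$. Every
other $s\in A\sm T$ has $i_s(A\sm u)=i_s(A)$, whence
$\omega_A(T)=\omega_A(A\sm u)\,\omega_{A\sm u}(T)$. Therefore
\[
F(A)\le1+\frac1{54}\sum_{u\in A}\omega_A(A\sm u)\,F(A\sm u).
\]
The function $F$ is multiplicative over components. If $A$ is connected, then $A\sm u$
has at most three components. By induction on $\#A$, every connected $A$ satisfies
$F(A)\le1+\frac8{54}\left(\frac32\right)^3=\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Suppose that $R_\bq$ is positive definite, that $q_T<0$, and that
$|q_U|\,[W_T:W_{T\sm U}]>108^{\#U}$ for all nonempty $U\subset T$. Some component of $T$
has the same properties, so we may assume that $T=S$ is connected. By Lemma \ref{L:sign},
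$W$ is finite. After a slight shrinking all $q_s<1$.

Since $|x_s|\ge|q_s|/2$, Lemma \ref{L:base} applies to $\gamma_s=|x_s|/54$. Shrink $\bq$
until $|x_s|=54\beta_s$ for all $s$. As $x_S<0$, we obtain from \eqref{base}
\[
\sum_{A\subset S}x_A\,\#W_A\le54^{\#S}\left(-1+\tfrac12\right)<0 .
\]
By \eqref{expand} this means $\sum_wR_\bq(w)<0$, a contradiction.
\end{proof}

\noindent\textbf{Example.} In $\Sym_n$ we have $\#W_T\le n^{\#T}$. Taking $U=T$, we find
that $R_\bq$ is positive definite whenever all $|q_s|\le1/(26n)$, with arbitrary signs.
The largest such cube allowed by $(*)$ is
$|q_s|\le1/\bigl(\binom n{\lfloor n/2\rfloor}-1\bigr)$.

\begin{remark}
Taking $U=\{s\}$ with $q_s<0$ recovers $(*)$ up to a constant factor. We have not
optimised the constants $1/26$ and $108$, but they cannot be made equal. On $\mathbf Z/2$
the value $q=-1$ has $\kappa=2$ and gives a positive definite function. On the infinite
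dihedral group the values $q_s=q_t=-1/2$ have $\kappa=1$ and do not, by
\cite[Prop.~7.3]{BGM}.
\end{remark}

\section{Equal parameters}

By shrinking, the real $q$ for which $q^{\|w\|}$ is positive definite form an interval
$[-\rho(W),1]$. The number $\rho(W)$ is the infimum of its values on the irreducible
factors of $W$. For the dihedral group of order $2m\le\infty$, the results of
\cite[\S7]{BGM} give $\rho=1/(1+2\cos(\pi/m))$.

Given $0<r\le1$, put $y=r/(1+r)$. We call $a_T=y^{\#T}\#W_T$ the \emph{weight} of a
spherical set $T$, and for finite $S$ we define
\[
Z=\sum_{T\text{ spherical}}(-1)^{\#T}a_TP_T,\qquad
z=\sum_{T\text{ spherical}}(-1)^{\#T}a_T .
\]

\begin{lemma}\label{L:Z}
Let $W$ be finite, or else affine or compact hyperbolic of even rank. Then $r\le\rho(W)$
if and only if $Z\ge0$ on $\ell^2W$. If $r<\rho(W)$, then $Z\ge\delta$ for some
$\delta>0$.
\end{lemma}

\begin{proof}
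By \eqref{expand}, the function $(-r)^{\|w\|}$ is the coefficient function of
$(1+r)^{\#S}Z$, plus a positive constant if $W$ is infinite. On an infinite group, if
$\psi$ is finitely supported and $\psi+\mathrm{const}$ is positive definite, then so is
$\psi$. Indeed, given a finitely supported test function, subtract from it a far left
translate: the constant contributes nothing, and the quadratic form of $\psi$ is doubled.
This proves the first claim.

Let $r=\theta\rho$, where $\rho=\rho(W)$ and $\theta<1$. By \eqref{expand},
$\theta^{\|w\|}-(1-\theta)^{\#S}\one_\varnothing$ is positive definite. Multiplying by
$(-\rho)^{\|w\|}$, we see that $(-r)^{\|w\|}-(1-\theta)^{\#S}\one_\varnothing$ is
positive definite. Removing the constant as before gives the second claim.
\end{proof}

\begin{theorem}\label{T:exact}
There is $n_0$ such that the following holds for all $n\ge n_0$.
\begin{itemize}
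\item[(a)] Let $n$ be odd and let $W$ have type $A_n$, $B_n$, $D_n$, $\tilde A_n$,
$\tilde B_n$, $\tilde C_n$ or $\tilde D_n$. Then $\rho(W)$ is the least positive root of
\[
\sum_{T\ \mathrm{spherical}}\#W_T\,(-r)^{\#T}(1+r)^{\#(S\sm T)} .
\]
For finite $W$ this polynomial is $\sum_{w\in W}(-r)^{\|w\|}$.
\item[(b)] Let $n$ be even and let $W$ have type $A_n$, $B_n$ or $D_n$. Let it act in the
usual way on $\Omega=\{1,\dots,n+1\}$ in type $A$, and on $\Omega=\{\pm1,\dots,\pm n\}$
otherwise. Then $\rho(W)$ is the least positive root of
\[
\det\Bigl(\sum_{w:\,w(j)=i}(-r)^{\|w\|}\Bigr)_{i,j\in\Omega}.
\]
\end{itemize}
For the groups in \textup{(a)} and \textup{(b)}, as $n\to\infty$, we have
$\rho(W)\sim e/n$ in types $A$ and $\tilde A$, and $\rho(W)\sim e/(2n)$ in the other
types.
\end{theorem}

\begin{proof}
Put $\nu=1$ in types $A$ and $\tilde A$, and $\nu=2$ otherwise. Call $T$ \emph{scattered}
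if its elements commute pairwise. Call $T$ \emph{long} if it is connected and spherical,
$\#T\ge0.9n$, and, when $\nu=2$, it is not of type $A$. A \emph{top} is a long set of
size $n$. For finite $W$ the only top is $S$. In type $\tilde A_n$ the tops are the $n+1$
sets $S\sm s$. In the other affine types the graph is a tree, and the tops are the sets
$S\sm s$ with $s$ a leaf.

Let $t$ be the total weight of the tops. It is an increasing function of $r$. We put
$c=\exp(-2e/\nu)$ and work in the window
\[
c/7\le t\le7 .
\]
All estimates below are for large $n$ and are uniform in this window. Stirling's formula
gives $\nu ny\to e$. So the asymptotic formulas will follow once we know that $r=\rho(W)$
lies in the window.

\emph{Step 1: only scattered and long sets matter.} Inspection of the graphs shows that
every long set $T$ other than a top lies in a long set $T'$ with one more element, and
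that $[W_{T'}:W_T]\ge0.9\nu n$. Fix such a \emph{parent} $T'$ for each $T$. A long set is
the parent of at most two sets. Since $0.9e>12/5$, we have
\begin{equation}\label{parent}
a_T\le\tfrac5{12}\,a_{T'} .
\end{equation}
Hence the long sets of size $n-k$ have total weight at most $(5/6)^kt$, and all long sets
together have weight at most $6t$.

There are $O(n)$ connected sets of each size $k$, and the spherical ones satisfy
$\#W_T\le\nu^k(k+1)!$. Their total weight is therefore
$O\bigl(nk^2(1.05\,k/n)^k\bigr)$. This is $O(1)$ for $k=1$, and $O(k^4\,0.95^k/n)$ for
$2\le k<0.9n$. When $\nu=2$, the sets of type $A$ with $k\ge0.9n$ gain a factor $2^{-k}$,
so their total weight is exponentially small. Thus the connected spherical sets have total
weight $O(1)$, and those which are neither singletons nor long have total weight $o(1)$.

Weights are multiplicative over components. So all spherical sets together have weight at
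most $\exp O(1)$, and those with a component which is neither a singleton nor long have
total weight $o(1)$. The sets made of one long component and at least one singleton have
total weight at most
\[
\sum_{k=0}^n(5/6)^kt\,\bigl((1+2y)^{k+1}-1\bigr)=O(y).
\]
We conclude that the sets which are neither scattered nor long have total weight $o(1)$.

Let $Z_{\rm sc},z_{\rm sc}$ and $Z_{\rm lg},z_{\rm lg}$ be the contributions of the
scattered and the long sets to $Z,z$. The number of scattered sets of size $k$ is at most
$(n+1)^k/k!$, and is asymptotic to $n^k/k!$ for fixed $k$. Each has weight $(2y)^k$, so
$z_{\rm sc}\to c$. Apply Lemma \ref{L:gas} with $\alpha=2$, taking
$h_K=(-1)^{\#K}a_KP_K$ and $b_K=a_K$ for scattered $K$, and zero for other $K$. This gives
\begin{equation}\label{scat}
Z_{\rm sc}\ge z_{\rm sc}=c+o(1).
\end{equation}

\emph{Step 2: odd $n$.} Put $Q_T=1-P_T$ and $E=\sum_{T\text{ top}}a_TQ_T$. We claim that
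\begin{equation}\label{energy}
Q_T\le144\,E/t\qquad\text{for every spherical }T.
\end{equation}
For finite $W$ we simply have $Q_T\le Q_S=E/t$.

In types $\tilde B$, $\tilde C$, $\tilde D$ every top has weight at least $t/5$, and every
component of $T$ lies in a top. Assign each component to one such top. This splits $T$ into
commuting parts, at most one for each top, and so
$Q_T\le\sum_{A\text{ top}}Q_A\le5E/t$.

In type $\tilde A_n$ put $m=n+1$, and number the generators cyclically $s_0,\dots,s_n$ with
$s_0\notin T$. Given $\xi\in\ell^2W$, let $\delta_i=\|Q_{S\sm s_i}\xi\|$. The mean of the
$\delta_i^2$ is $\langle E\xi,\xi\rangle/t$. Choose $1\le i\le m/3$ and $2m/3\le j\le n$ such
that $\delta_i^2$ and $\delta_j^2$ are at most four times this mean. In $W_{S\sm s_0}=\Sym_m$
let $G_k$ be the stabiliser of $\{1,\dots,k\}$; it is contained in $W_{S\sm s_k}$. Since
$j\ge2i$, any $i$-element set can be moved into $\{1,\dots,j\}$ by $G_i$, and then onto
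$\{1,\dots,i\}$ by $G_j$. Hence $\Sym_m=G_iG_jG_i$, and
$\|w\xi-\xi\|\le4\delta_i+2\delta_j$ for all $w\in\Sym_m$. Averaging over $W_T$ proves
\eqref{energy}.

Since $n$ is odd, every long set $T$ of even size has a parent, and $Q_T\le Q_{T'}$. From
\eqref{parent} we get
\[
Z_{\rm lg}-z_{\rm lg}=\sum_{T\text{ long}}(-1)^{\#T+1}a_TQ_T
\ge\frac16\sum_{T\text{ long},\ \#T\text{ odd}}a_TQ_T\ge\frac E6 ,
\]
and in the same way $-6t\le z_{\rm lg}\le-t/6$. By Step 1 and \eqref{energy}, the sets which
are neither scattered nor long contribute at least $-o(1)E$ to $Z-z$. Together with
\eqref{scat} this yields
\[
Z\ge z\qquad\text{throughout the window.}
\]
Moreover $z>0$ at $t=c/7$ and $z<0$ at $t=7$. So $z$ vanishes at some $r_0$ in the window,
and $r_0\le\rho(W)$ by Lemma \ref{L:Z}. For $r<\rho(W)$ the same lemma gives $Z\ge\delta>0$.
As $W$ is amenable, this inequality passes to the trivial representation, that is,
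$z\ge\delta$. Hence $r_0=\rho(W)$ is the least positive root of $z$, which proves (a).

\emph{Step 3: even $n$.} Let $\pi_0$ be the representation on $\ell^2\Omega$. Number the
generators along the graph so that $s_1$ exchanges $1$ and $2$ and the others fix $1$. The
long sets have the form $T_{ij}=\{s_{i+1},\dots,s_{n-j}\}$, with $j=0$ in types $B$ and $D$.
The weight of $T_{ij}$ is at most $(5/12)^{i+j}t$, and for fixed $i,j$ it equals
$te^{-i-j}+o(1)$. So we may pass to the limit term by term in the sums below.

Let $\xi$ be the basis vector at $1\in\Omega$. The number $\langle\pi_0(P_T)\xi,\xi\rangle$ is
the reciprocal of the size of the $W_T$-orbit of $1$. It equals $1$ if $s_1\notin T$, and is
$O(1/n)$ if $T$ is long and contains $s_1$. The scattered sets containing $s_1$ have total
weight $O(y)$. Therefore
\[
\langle\pi_0(Z)\xi,\xi\rangle=c-\gamma t+o(1),\qquad
\gamma=-\sum_{i\ge1}\sum_j(-e)^{-i-j}.
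\]
Here $\gamma=e/(e+1)^2$ in type $A$, and $\gamma=1/(e+1)$ in types $B$ and $D$. In both cases
$\gamma>0.19$.

Now let $\pi$ be an irreducible representation not contained in $\pi_0$. By Frobenius
reciprocity, $\pi(P_{T_{ij}})=0$ for $i+j\le1$. For odd $i+j\ge3$, pair the negative term of
$T_{ij}$ with the positive term of $T_{i+1,j}$, and use $P_{T_{i+1,j}}\ge P_{T_{ij}}$. With
\eqref{scat} we obtain, uniformly in $\pi$,
\[
\pi(Z)\ge c-t(1-e^{-1})\sum_{k=3,5,\dots}(k+1)e^{-k}-o(1)\ge c-0.16\,t-o(1),
\]
because the sum is less than $1/4$.

At $t=c/7$ we have $Z\ge c-6t-o(1)>0$. At $t=c/0.18$ the operator $\pi_0(Z)$ is not positive.
So $r=\rho(W)$ lies between these two points, and $Z$ is singular there. All the operators
$\pi(Z)$ above are invertible there, so $\pi_0(Z)$ is singular. For $r<\rho(W)$ it is
invertible by Lemma \ref{L:Z}. The matrix in (b) is $(1+r)^n\pi_0(Z)$, and (b) follows.
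\end{proof}

\begin{theorem}\label{T:inf}
Let $W$ be infinite and irreducible, of any rank. Then $\rho(W)>0$ if and only if $W$ is
affine or compact hyperbolic and its rank is even.
\end{theorem}

\begin{proof}
For these groups $Z\to1$ in norm as $r\to0$, so $\rho(W)>0$ by Lemma \ref{L:Z}.

Conversely, let $\rho(W)>0$. If all finite subsets of $S$ were spherical, then by (F1) $S$
would contain a set of type $A_n$ for every $n$. This is impossible, as
$\rho(\Sym_{n+1})\to0$. So there are finite connected nonspherical sets, and by Lemma
\ref{L:sign} all of them have even size. None of them can have an outside neighbour, so each
equals $S$. Now apply (F2).
\end{proof}

\noindent\textbf{Example.} The restriction $n\ge n_0$ cannot be dropped. For $\Sym_4$ we have
$z=1-6y+16y^2-24y^3$, which is positive on $[0,0.28]$. In the two-dimensional irreducible
representation, $Z=1-(4y-4y^2)P-2yP'$ with rank one projections satisfying
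$\operatorname{tr}PP'=1/4$. Its determinant $1-6y+10y^2-6y^3$ is negative at $y=0.28$.

Theorems \ref{T:exact} and \ref{T:inf}, with the dihedral case, give $\rho(W)$ for all but
finitely many irreducible groups. For the remaining ones we have only the spectral description
in Lemma \ref{L:Z} and the bounds from Theorem \ref{T:main}.

\begin{problem}
What is the least possible $n_0$? What is $\rho(W)$ for the nine compact hyperbolic groups of
rank four?
\end{problem}

\section{Colour-radial functions on the infinite permutation group}

A function is \emph{colour-radial} if it depends only on $\|w\|$. Theorem \ref{T:inf} contains
the equality $\rho(\Sym_\infty)=0$, which was stated in \cite[Cor.~6.4]{BGM}. It leads to the
following classification.

\begin{theorem}
A colour-radial function $\varphi$ on $\Sym_\infty$ with $\varphi(1)=1$ is positive definite if
and only if
\[
\varphi(w)=\int_0^1q^{\|w\|}\,\mu(dq)
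\]
for a probability measure $\mu$ on $[0,1]$.
\end{theorem}

\begin{proof}
Only necessity needs proof. Restrict $\varphi$ to the subgroup generated by infinitely many
commuting Coxeter generators. By the de Finetti theorem \cite[Thm.~3.3]{BGM}, the restriction
equals $\int q^{\|w\|}\mu(dq)$ for a probability measure $\mu$ on $[-1,1]$. Since $\varphi$ is
colour-radial, this formula holds on all of $\Sym_\infty$.

Extend $\varphi$ and $R_q(w)=q^{\|w\|}$ linearly to the group algebra. Fix
$g\in\mathbf C[\Sym_n]$, and choose distinct generators $r_1,r_2,\ldots\notin\Sym_n$ which
commute with each other and with $\Sym_n$. The element
$\Pi=\prod_{k\le i}\frac{1+r_k}2\prod_{i<k\le i+j}\frac{1-r_k}2$ is a projection commuting with
$g$. Hence, for all $i,j\ge0$,
\[
0\le\varphi(g^*g\,\Pi)
=\int_{-1}^1\Bigl(\frac{1+q}2\Bigr)^i\Bigl(\frac{1-q}2\Bigr)^jR_q(g^*g)\,\mu(dq).
\]
Approximation by Bernstein polynomials shows that $R_q(g^*g)\,\mu(dq)$ is a positive measure.
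So $R_q(g^*g)\ge0$ for every $q$ in the support of $\mu$. As $n$ and $g$ were arbitrary, $R_q$
is positive definite for such $q$, and thus $q\ge0$.
\end{proof}

\section{The operator Khinchin inequality}

Let $2\le p<\infty$. For a finite family of square matrices put
\[
\|(a_i)\|_{R\cap C}=\max\Bigl\{\bigl\|(\textstyle\sum a_ia_i^*)^{1/2}\bigr\|_p,\
\bigl\|(\sum a_i^*a_i)^{1/2}\bigr\|_p\Bigr\},
\]
where $\|\cdot\|_p$ is the Schatten norm. Let $K_p$ be the best constant, over all matrix sizes,
in Lust-Piquard's inequality \cite{LP} for independent uniform signs:
\begin{equation}\label{LP}
\Bigl(\mathbf E\bigl\|\textstyle\sum\varepsilon_ia_i\bigr\|_p^p\Bigr)^{1/p}
\le K_p\|(a_i)\|_{R\cap C}.
\end{equation}
Buchholz \cite{Buc} showed that $K_{2n}=((2n-1)!!)^{1/2n}$.

Let $\lambda$ be the left regular representation of $W$ and $\tau$ the canonical trace. The
proof of \cite[Thm.~8.2]{BGM} gives the inequality below with constant $2K_p$. The factor $2$
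arises because a choice of signs on $S$ is interpolated by a difference of two Riesz--Coxeter
products, and by Lemma \ref{L:sign} one product does not suffice in general. We attach the
signs to reflections instead of generators.

\begin{theorem}
For every Coxeter system and every finitely supported family of matrices $(a_s)_{s\in S}$,
\[
\Bigl\|\sum_{s\in S}a_s\otimes\lambda(s)\Bigr\|_{L^p(\operatorname{Tr}\otimes\tau)}
\le K_p\,\|(a_s)\|_{R\cap C}.
\]
The constant is optimal whenever $S$ contains arbitrarily large commuting subsets, for instance
for $\Sym_\infty$.
\end{theorem}

\begin{proof}
Commuting generators are distributed as independent signs, which gives optimality.

For the inequality we may assume that $S$ is finite. Put $X=\sum a_s\otimes\lambda(s)$. The group
$W$ is finitely generated and linear, hence residually finite by Malcev's theorem. Given
$L\ge1$, choose a finite quotient $G$ in which every nontrivial element of length at most $2L$
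survives. Let $E_{g,h}$ be the matrix units on $\ell^2G$, equipped with the normalised trace.
For $t\in G$ put
\[
b_t=\sum_{g\in G,\ s\in S:\ gsg^{-1}=t}a_s\otimes E_{g,gs}.
\]
Here $gs=tg$, and $S$ embeds in $G$. So $b_t$ has at most one nonzero block in each row and each
column. Consequently
\[
\sum_tb_tb_t^*=\sum_sa_sa_s^*\otimes1,\qquad\sum_tb_t^*b_t=\sum_sa_s^*a_s\otimes1 .
\]
By \eqref{LP}, for some choice of signs the matrix $X_L=\sum_t\varepsilon_tb_t$ satisfies
$\|X_L\|_p\le K_p\|(a_s)\|_{R\cap C}$.

Let $k\le L$. The trace of $(X_L^*X_L)^k$ equals
\[
\frac1{\#G}\sum_{g\in G}\ \sum_{s_1\cdots s_{2k}=1\text{ in }G}
\operatorname{Tr}(a_{s_1}^*a_{s_2}\cdots a_{s_{2k-1}}^*a_{s_{2k}})
\prod_{i=1}^{2k}\varepsilon_{gt_ig^{-1}},
\]
where $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$. By the choice of $G$, the relation
$s_1\cdots s_{2k}=1$ holds in $G$ if and only if it holds in $W$. In that case every reflection
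of $W$ occurs an even number of times among the $t_i$ \cite[Ch.~IV, \S1.4]{Bou}, so the product
of signs is $1$. Thus $X_L^*X_L$ and $X^*X$ have the same moments up to order $L$.

Both spectra lie in $[0,(\sum\|a_s\|)^2]$. Approximating $x^{p/2}$ uniformly by polynomials on
this interval, we get $\|X_L\|_p\to\|X\|_p$ as $L\to\infty$.
\end{proof}

\end{document}
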